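\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp one-circle Liouville theorem\\ for supermedian functions on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen and Nikolov proved a Liouville theorem for lower semicontinuous functions $f$ on $\R^2$ which, at each point $x$, dominate their mean over one circle of radius $r(x)\le |x|+M$, where $r$ is continuous and $r-|\cdot|$ is not bounded below. We replace the bound on $r$ by a necessary and sufficient integral test, find the optimal growth condition on $f$, and give the exact form of the last hypothesis. In particular, for lower bounded $f$, radii up to $|x|+\kappa|x|/\ln|x|$ are allowed if and only if $\kappa\le\pi^2/24$.

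We also show that, for locally H\"older continuous $r$, semicontinuity of $f$ can be dropped, $f$ being then constant almost everywhere. For merely continuous $r$ this is false.
\end{abstract}

\section{Introduction and results}

The plane carries no positive superharmonic functions other than the constants. We are concerned with the question of how much of this remains true if the mean value inequality is known for only one circle around each point.

Let $B(x,\rho)$ be the closed disk and $S(x,\rho)$ the circle with center $x$ and radius $\rho$, and let $\sigma_{x,\rho}$ be normalized arc length on $S(x,\rho)$. Given $r\colon\R^2\to(0,\infty)$, a locally lower bounded Borel function $f\colon\R^2\to(-\infty,\infty]$ is called \emph{$(\sigma,r)$-supermedian} if
\[
\sigma_{x,r(x)}(f)\le f(x)\qquad(x\in\R^2),
\]
and \emph{$(\sigma,r)$-median} if equality holds everywhere. Hansen and Nikolov \cite[Theorem 1.1]{HN} considered the conditions
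\begin{itemize}
\item[(i)] $r$ is continuous,
\item[(ii)] $\limsup_{|x|\to\infty}(r(x)-|x|)<\infty$,
\item[(iii)] $\liminf_{|x|\to\infty}(r(x)-|x|)=-\infty$,
\end{itemize}
and proved that they force every lower semicontinuous $(\sigma,r)$-supermedian function with
\begin{equation}\label{log}
\liminf_{|x|\to\infty}f(x)/\ln|x|\ge0
\end{equation}
to be constant. They also showed that, for $r=\max\{b|\cdot|,M\}$ with $b>1$, a positive supermedian function need not even have a minimum \cite[Proposition 1.3]{HN}. We shall locate the threshold between these two results. Three definitions are needed.

First, for $b>0$ and $a\ge0$, let
\[
I(b,a):=\frac1{2\pi}\int_0^{2\pi}|1+be^{i\theta}|^{-a}\,d\theta .
\]
If $1<b<2$, the equation $I(b,a)=1$ has exactly one solution $a=\gamma(b)>0$. With $\gamma(1):=0$, the function $\gamma$ is continuous and strictly increasing on $[1,2)$, and
\begin{equation}\label{asym}
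\gamma(1+\ve)=\frac{24}{\pi^2}\,\ve+O(\ve^{3/2})\qquad(\ve\downarrow0)
\end{equation}
(see Lemma \ref{gamma}).

Second, we call a continuous function $c\colon[1,\infty)\to[1,2)$ \emph{admissible} if $c(t)\to1$ as $t\to\infty$ and $\gamma\circ c$ has bounded variation. The last condition holds whenever $c$ is decreasing. We put
\[
h_c(t):=\int_1^t\exp\Bigl(-\int_1^s\gamma(c(\tau))\,\frac{d\tau}\tau\Bigr)\frac{ds}s\qquad(t\ge1).
\]

Third, a \emph{hole} for $r$ is a non-empty bounded open set $U$ such that $U\subset B(x,r(x))$ for every $x\in\R^2\setminus U$. Holes are an evident obstruction, since $1_U$ is then lower semicontinuous and $(\sigma,r)$-supermedian.

\begin{theorem}\label{main}
Let $c$ be admissible and suppose that
\begin{equation}\label{test}
\lim_{t\to\infty}h_c(t)=\infty .
\end{equation}
Let $r\colon\R^2\to(0,\infty)$ be continuous and such that
\begin{equation}\label{bound}
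r(x)\le c(|x|)\,|x|\qquad\text{outside a compact set}.
\end{equation}
Let $f$ be a lower semicontinuous $(\sigma,r)$-supermedian function satisfying
\begin{equation}\label{growth}
\limsup_{t\to\infty}\frac{\inf f(B(0,t))}{h_c(t)}\ge0 .
\end{equation}
Then $f$ attains its minimum, and either $f$ is constant or $f=\min f$ outside some hole. Consequently, all such functions are constant if and only if $r$ has no hole. This is the case if {\rm(iii)} holds.
\end{theorem}

Neither (\ref{test}) nor the gauge in (\ref{growth}) can be improved, for any admissible $c$.

\begin{proposition}\label{sharp}
For every admissible $c$, there exist a function $r\ge1$ satisfying {\rm(i)}, {\rm(iii)} and {\rm(\ref{bound})}, a constant $C$, and a non-constant continuous $(\sigma,r)$-supermedian function $f$ such that
\[
-Ch_c(|x|)\le f(x)\le0\qquad(|x|\ge1).
\]
In particular, $f$ is bounded if {\rm(\ref{test})} fails.
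\end{proposition}

\begin{remarks}\label{rem}
1. If $y$ belongs to a hole, then $r(x)\ge|x-y|$ for all large $|x|$. So (iii) excludes holes. It is not necessary, however: there is no hole either if $r(x)\le|x|$ for large $|x|$ (take $y\ne0$ and $x=-ty$ with $t$ large).

2. Let $g>0$ be increasing and assume (\ref{test}). If $\liminf_{t\to\infty}g(t)/h_c(t)<\infty$, then the condition $\liminf_{|x|\to\infty}f(x)/g(|x|)\ge0$ implies (\ref{growth}). Otherwise, this condition is satisfied by the function in Proposition \ref{sharp}. Thus all increasing gauges are accounted for. The theorem of Hansen and Nikolov is obtained from $c(t)=\min\{3/2,1+M/t\}$, where $h_c$ is comparable to $\ln$.

3. The constant in (\ref{asym}) has a probabilistic meaning. If a particle jumps from $x$ to a uniformly distributed point of $S(x,(1+\ve)|x|)$, the increment of $\ln|x|$ has mean close to $\ve$ and variance close to $\pi^2/12$. So (\ref{test}) is a recurrence criterion of the kind introduced by Lamperti \cite{L}, with $h_c$ as scale function. The idea of perturbing a scale function to get test functions is taken from that theory (see \cite{DKW}), although we use none of its results.
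\end{remarks}

Here are two explicit consequences. The first one says exactly how far (ii) can be relaxed if the rest of \cite[Theorem 1.1]{HN} is left unchanged.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm1.] Let $\omega\colon[1,\infty)\to[0,\infty)$ be increasing. The theorem of Hansen and Nikolov remains true with {\rm(ii)} replaced by the condition that $r(x)\le|x|+\omega(|x|)$ for large $|x|$, if and only if
\[
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\]
\item[\rm2.] Let $\kappa>0$ and consider the functions $r$ satisfying {\rm(i)}, {\rm(iii)} and
\[
r(x)\le|x|+\kappa\,\frac{|x|}{\ln|x|}\qquad\text{for large }|x| .
\]
If $\kappa\le\pi^2/24$, then, for each of them, every lower bounded, lower semicontinuous $(\sigma,r)$-supermedian function is constant. If $\kappa>\pi^2/24$, this is false. The optimal gauge in {\rm(\ref{growth})} is $(\ln t)^{1-24\kappa/\pi^2}$ for $\kappa<\pi^2/24$, and $\ln\ln t$ for $\kappa=\pi^2/24$.
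\end{enumerate}
\end{corollary}

Let us comment on earlier work. For continuous median functions, one-circle theorems of Liouville type go back to Fenton \cite{F}, who assumed that $r$ is continuous. Hansen \cite{H1,H2} treated bounded continuous median functions under (ii) alone. His proof rests on the existence of a minimum for supermedian functions, and Lemma \ref{min} extends this principle to the range (\ref{test}). The curves in the proof of Lemma \ref{stable} are those of \cite{F} and \cite{HN}.

Two hypotheses remain to be discussed. Continuity of $r$ cannot be omitted \cite[Section 3]{HN}. Semicontinuity of $f$ is needed for the conclusion as it stands, since the indicator function of a point is always supermedian. For measurable $f$, the right question is whether $f$ is constant almost everywhere. The answer depends on the modulus of continuity of $r$.

\begin{theorem}\label{borel}
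\begin{enumerate}
\item[\rm1.] Let $c$ and $r$ be as in Theorem \ref{main}, and suppose that $r$ has no hole. Let $f$ be any $(\sigma,r)$-supermedian Borel function satisfying {\rm(\ref{growth})}. If $r$ is locally H\"older continuous, with any positive exponent, then $f=\inf f(\R^2)$ almost everywhere. If $f$ is $(\sigma,r)$-median, then $f$ is constant, and H\"older continuity is not needed.
\item[\rm2.] There exist a continuous function $r\colon\R^2\to[2,7]$, a compact set $E$ of positive area, and a bounded upper semicontinuous $(\sigma,r)$-supermedian function $f$ such that $f=1_E$ almost everywhere.
\end{enumerate}
\end{theorem}

The first part uses the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}. Applying local smoothing to fractal families of circles is an idea of Wolff \cite{W} (see also \cite{HKL}). The second part uses thin sets of circles like those of Davies \cite{D} and Talagrand \cite{T}. Talagrand's work was applied to one-circle problems by Hansen \cite{H3}. Sections 2--4 are elementary.

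\section{Proof of Theorem \ref{main}}

We write $\av{\cdot}$ for the mean over $\theta\in[0,2\pi]$ and put $\xi_b(\theta):=\ln|1+be^{i\theta}|$. Then $I(b,a)=\av{e^{-a\xi_b}}$ and
\begin{equation}\label{xi}
\av{\xi_b}=\ln^+b,\qquad\ln|\sin\theta|\le\xi_b(\theta)\le\ln3\qquad(0<b\le2).
\end{equation}

\begin{lemma}\label{gamma}
The function $\gamma$ is well defined, continuous and strictly increasing on $[1,2)$, and {\rm(\ref{asym})} holds. Moreover, $I(b,\gamma(b'))\ge1$ whenever $b'\in[1,2)$ and $0<b\le b'$.
\end{lemma}

\begin{proof}
Let $1<b<2$. The function $I(b,\cdot)$ is strictly convex, with value $1$ and derivative $-\ln b$ at $0$. It tends to $\infty$, since $\xi_b<0$ near $\theta=\pi$. So it takes the value $1$ at exactly one point $\gamma(b)>0$, and has a positive derivative there. By the implicit function theorem, $\gamma$ is continuous on $(1,2)$. By Parseval's formula,
\[
I(b,a)=\sum_{n\ge0}\binom{-a/2}n^2b^{-a-2n}\qquad(b>1),
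\]
which is strictly decreasing in $b$ if $a>0$. This gives the monotonicity of $\gamma$ and the last assertion for $b>1$. For $b\le1$, that assertion follows from Jensen's inequality.

Now let $b=1+\ve$ and $\ve\downarrow0$. Since $\xi_b=\ln b-\sum_{n\ge1}(-b)^{-n}n^{-1}\cos n\theta$ and $0\le1-b^{-2n}\le(2n\ve)^{1/2}$,
\[
\av{\xi_b^2}=\ln^2b+\frac12\sum_{n\ge1}n^{-2}b^{-2n}=\frac{\pi^2}{12}+O(\ve^{1/2}).
\]
By (\ref{xi}), $\av{|\xi_b|^3e^{|\xi_b|/2}}$ stays bounded. Hence Taylor's formula yields
\[
\frac{I(b,a)-1}a=-\ve+\frac{\pi^2}{24}\,a+O(\ve^{3/2}),\qquad\text{uniformly for }0<a\le3\ve .
\]
For small $\ve$, this is positive at $a=3\ve$. So $\gamma(b)<3\ve$, and the choice $a=\gamma(b)$ proves (\ref{asym}).
\end{proof}

The next lemma provides the comparison functions for both the theorem and the examples. It does not require (\ref{test}).

\begin{lemma}\label{H}
Let $c$ be admissible. There exist $R,C>1$ and continuous radial functions $H_+,H_-\ge0$ on $\R^2$, increasing in $|x|$, such that $C^{-1}h_c(|x|)\le H_\pm(x)\le Ch_c(|x|)$ for $|x|\ge1$ and, for $|x|\ge R$,
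\begin{align}
\sigma_{x,\rho}(H_+)&<H_+(x)&&\text{if }0<\rho\le c(|x|)|x|,\label{H+}\\
\sigma_{x,\rho}(H_-)&\ge H_-(x)+1/|x|&&\text{if }\rho=c(|x|)|x|.\label{H-}
\end{align}
\end{lemma}

\begin{proof}
Let $1/2\le b\le2$. By (\ref{xi}), and since $\xi_b\ge\frac12\ln\frac54$ where $\cos\theta\ge0$, there are absolute constants $C_1,C_2>0$ such that
\[
\av{\xi_b^2e^{|\xi_b|/2}}\le C_1,\qquad\av{\xi_b^2e^{-|\xi_b|/2}}\ge C_2 .
\]
Let $K:=(C_1+2)/C_2$. For $s_0>0$, we define $a:=0$ on $(-\infty,s_0]$ and
\[
a(s):=\min\{1,s-s_0\}\,\gamma(c(e^s))\qquad(s\ge s_0).
\]
The total variation of $a$ tends to $0$ as $s_0\to\infty$. Let $\nu$ be the sum of the variation measure $|da|$ and a point mass $\eta>0$ at $0$. We fix $s_0$ and $\eta$ such that $(K+1)\|\nu\|\le1/4$, and put
\[
v(s):=\int e^{-|s-t|/4}\,d\nu(t)\qquad(s\in\R).
\]
Then $|a\pm Kv|\le1/4$, $K\int_\R v\le2$ and, for all $s,w\in\R$,
\begin{equation}\label{v}
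|a(s+w)-a(s)|\le e^{|w|/4}v(s),\qquad v(s+w)\ge e^{-|w|/4}v(s).
\end{equation}
For continuous $p\colon\R\to[-1/4,1/4]$ and $y\in\R$, let
\[
\Phi_y(p):=\int_0^y\exp\Bigl(-\int_0^zp(w)\,dw\Bigr)dz .
\]
We define
\[
u_\pm(s):=\Phi_s(a\pm Kv),\qquad H_\pm(x):=u_\pm(\ln^+|x|).
\]
The functions $a(s)\pm Kv(s)-\gamma(c(e^s))$ are integrable on $[0,\infty)$. So $H_\pm(x)$ is comparable to $h_c(|x|)$ for $|x|\ge1$. Moreover,
\[
u_\pm(s+y)-u_\pm(s)=u_\pm'(s)\,\Phi_y\bigl((a\pm Kv)(s+\cdot)\bigr).
\]
To estimate the right side, we use the identity
\[
\Phi_y(p)-\Phi_y(q)=\int_0^1\!\!\int_0^y\!\!\int_0^z(q-p)(w)\,\exp\Bigl(-\int_0^z\bigl(p+\tau(q-p)\bigr)\Bigr)\,dw\,dz\,d\tau .
\]
Whatever the sign of $y$, the integration in $w$ and $z$ is a positive one, over a triangle of area $y^2/2$, and the exponential lies between $e^{-|y|/4}$ and $e^{|y|/4}$. By (\ref{v}), replacing the constant function $a(s)$ by $a(s+\cdot)$ therefore changes $\Phi_y$ by at most $\frac12v(s)y^2e^{|y|/2}$. Adding $Kv(s+\cdot)$ then lowers $\Phi_y$ by at least $\frac12Kv(s)y^2e^{-|y|/2}$, and subtracting it raises $\Phi_y$ by at least the same amount.

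Let $s\ge s_0+1$ and $1/2\le b\le c(e^s)$. For the constant function $a(s)$, the mean $\av{\Phi_{\xi_b}(a(s))}$ equals $(1-I(b,a(s)))/a(s)$ if $a(s)>0$, and $\ln^+b=0$ if $a(s)=0$. By Lemma \ref{gamma}, it is at most $0$, and it vanishes for $b=c(e^s)$. Since $KC_2-C_1=2$ and $v(s)u_\pm'(s)\ge\eta e^{-s/2}$, we obtain
\begin{align}
\av{u_+(s+\xi_b)}&\le u_+(s)-\eta e^{-s/2}&&\text{if }1/2\le b\le c(e^s),\label{u+}\\
\av{u_-(s+\xi_b)}&\ge u_-(s)+\eta e^{-s/2}&&\text{if }b=c(e^s).\label{u-}
\end{align}

If $|x|=e^s$ and $\rho=b|x|$, then $\sigma_{x,\rho}(H_\pm)=\av{u_\pm((s+\xi_b)^+)}$. As $u_-$ is increasing, (\ref{u-}) implies (\ref{H-}) for large $s$. Next, $u_+'\le e^2$ on $(-\infty,0]$, and the set $\{\xi_b<-t\}\subset\{|\sin\theta|<e^{-t}\}$ has normalized measure at most $e^{-t}$. Hence
\[
\av{u_+((s+\xi_b)^+)}-\av{u_+(s+\xi_b)}\le e^2\av{(s+\xi_b)^-}\le e^{2-s}.
\]
Together with (\ref{u+}), this proves (\ref{H+}) for $b\ge1/2$ and large $s$. If $b<1/2$, then $s+\xi_b>0$ and $\av{\xi_b}=0$. In this case (\ref{H+}) follows from Jensen's inequality, because $u_+$ is strictly concave.
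\end{proof}

\begin{lemma}\label{min}
Under the assumptions of Theorem \ref{main}, even without continuity of $r$, the function $f$ attains its minimum.
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv\infty$. Let us enlarge $R$ from Lemma \ref{H} so that (\ref{bound}) holds for $|x|\ge R$ and $m:=\min f(B(0,R))<\infty$. Fix $\ve>0$ and put $g:=f+\ve H_+$. Since $h_c(t)-h_c(t/3)\le\ln3$, it follows from (\ref{test}) and (\ref{growth}) that there are arbitrarily large $t$ with $g>m$ on $B(0,t)\setminus B(0,t/3)$.

For such $t$, let $x$ be a minimum point of $g$ on $B(0,t)$. If $g(x)<m$, then $R<|x|\le t/3$. So $S(x,r(x))\subset B(0,t)$, and (\ref{H+}) leads to the contradiction $g(x)\le\sigma_{x,r(x)}(g)<g(x)$. Thus $g\ge m$ on $B(0,t)$. Letting $t\to\infty$ and then $\ve\to0$, we get $f\ge m$.
\end{proof}

A set $F$ is called \emph{stable} if $S(x,r(x))\subset F$ for all $x\in F$. The set $\{f=\min f\}$ is closed and stable, by lower semicontinuity and the mean value inequality. In view of Remark \ref{rem}.1, the following lemma therefore completes the proof of Theorem \ref{main}.

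\begin{lemma}\label{stable}
Let $r>0$ be continuous with $\limsup_{|x|\to\infty}r(x)/|x|<2$, and let $F$ be a closed stable set, $\emptyset\ne F\ne\R^2$. Then $\R^2\setminus F$ is contained in a hole.
\end{lemma}

\begin{proof}
After a translation, $0\in F$. For unit vectors $\zeta$, let
\[
\alpha_0(\zeta):=r(0),\qquad\alpha_{n+1}(\zeta):=\alpha_n(\zeta)+r(\alpha_n(\zeta)\zeta).
\]
By stability, the closed curves $\Gamma_n:=\{\alpha_n(\zeta)\zeta\colon|\zeta|=1\}$ lie in $F$. Since $r$ is locally bounded away from $0$, we have $\min\alpha_n\to\infty$. So we may fix $n$ such that $r\le2|\cdot|$ on $\Gamma_n$. Let $z=\alpha_n(\zeta)\zeta$ be a point of least modulus on $\Gamma_n$. Then $|z-r(z)\zeta|\le|z|$, so that $z-r(z)\zeta$ lies inside or on $\Gamma_n$, whereas $z+r(z)\zeta$ lies outside. Hence $S(z,r(z))$ meets $\Gamma_n$.

Let $A$ be the connected component of $F$ which contains $\Gamma_n$. The union of the circles $S(x,r(x))$, $x\in A$, is a continuous image of $A\times S(0,1)$. It is thus a connected subset of $F$, and it meets $A$. So the closed set $A$ is itself stable.

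Let $V$ be a component of $U:=\R^2\setminus A$. The continuous function $(x,y)\mapsto r(x)-|x-y|$ has no zero on the connected set $A\times V$. It is positive if $x\in\partial V\subset A$ and $y\in V$ is close to $x$. Hence it is positive throughout $A\times V$. So $U\subset B(x,r(x))$ for every $x\in A$, and $U$ is a hole containing $\R^2\setminus F$.
\end{proof}

\section{Examples}

We now prove Proposition \ref{sharp}. With $H_-$ and $R$ from Lemma \ref{H}, let
\[
G:=\bigl(H_--H_-(R,0)\bigr)^+ .
\]
Then $G=0$ on $B(0,R)$, and (\ref{H-}) holds for $G$ in place of $H_-$. Let $r_0(x):=c(|x|)|x|$ for $|x|\ge1$ and $r_0(x):=c(1)$ otherwise. The function $-G$ is $(\sigma,r_0)$-supermedian, but $r_0$ violates (iii). We repair this on a sequence of tiny disks.

For $n\ge1$, let $z_n:=(R+3n,0)$, and choose $\delta_n\in(0,1)$ such that
\[
\sum_{n\ge1}\delta_n\max G(B(z_n,1))\le1 .
\]
Let $\chi\colon\R^2\to[0,1]$ be continuous, equal to $1$ on the disks $B(z_n,\delta_n/2)$ and to $0$ outside the disks $B(z_n,\delta_n)$. Let $r$ be continuous with $1\le r\le r_0$, $r(z_n)=1$ for all $n$, and $r=r_0$ outside the disks $B(z_n,\delta_n/2)$. Then (i), (iii) and (\ref{bound}) hold. The function
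\[
f:=(\chi-1)G
\]
is continuous and non-constant, and it has the required bounds.

Since $f\le0$, the mean value inequality is trivial at the zeros of $f$. If $f(x)<0$, then $|x|>R$ and $r(x)=r_0(x)\ge|x|$. We always have $\sigma_{x,\rho}(B(z,\delta))\le\delta/\rho$, because the convex set $B(x,\rho)\cap B(z,\delta)$ has perimeter at most $2\pi\delta$. Therefore $\sigma_{x,r(x)}(\chi G)\le1/|x|$ and, by (\ref{H-}),
\[
\sigma_{x,r(x)}(f)\le\frac1{|x|}-\Bigl(G(x)+\frac1{|x|}\Bigr)=-G(x)\le f(x).
\]
This finishes the proof.

\section{Proof of Corollary \ref{cor}}

1. For $s\ge0$, let $\ve(s):=e^{-s}\omega(e^s)$. Then $\int_0^\infty\ve(s)\,ds=\int_1^\infty\omega(t)t^{-2}\,dt$ and
\begin{equation}\label{slow}
\ve(s+w)\ge e^{-w}\ve(s)\qquad(s,w\ge0).
\end{equation}
Every continuous function $a\ge0$ on $[0,\infty)$ which has bounded variation and tends to $0$ defines an admissible $c$ by $\gamma(c(e^s))=\min\{a(s),\gamma(3/2)\}$. By (\ref{asym}),
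\begin{equation}\label{ac}
a(s)/3\le c(e^s)-1\le a(s)\qquad\text{for large }s .
\end{equation}
If $\int_0^\infty a<\infty$, then $h_c$ is comparable to $\ln$. Otherwise, $h_c(t)=o(\ln t)$.

Suppose that $\int_0^\infty\ve<\infty$, and let $a(s):=3e\int_s^{s+1}\ve$. Both $a$ and $a'$ are integrable, and $a\ge3\ve$ by (\ref{slow}). By (\ref{ac}), $t+\omega(t)\le c(t)t$ for large $t$. Since (\ref{log}) implies (\ref{growth}), Theorem \ref{main} applies.

Suppose that $\int_0^\infty\ve=\infty$, and let $L>0$. By (\ref{slow}), $\sum_m\ve(mL)=\infty$ and $\ve\ge e^{-L}\ve(mL)$ on $[mL,(m+1)L]$. So, to the right of any given point, we can find finitely many non-overlapping intervals of length $L$ carrying tent functions which lie below $\ve$ and whose heights add up to $1/L$. The sum of these tents has total variation $2/L$ and integral $1/2$. We do this for $L=2,4,8,\dots$, each time to the right of the preceding intervals. The sum $a$ of all the tents is continuous, has bounded variation and tends to $0$, and we have $a\le\ve$ and $\int_0^\infty a=\infty$. Hence $c(t)t\le t+\omega(t)$ for large $t$, and the function from Proposition \ref{sharp} satisfies (\ref{log}).

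2. Let $c(t):=\min\{3/2,1+\kappa/\ln t\}$ and $p:=24\kappa/\pi^2$. By (\ref{asym}), $\gamma(c(e^s))=p/s+O(s^{-3/2})$. So, for large $t$, $h_c(t)$ is comparable to $\int_1^{\ln t}s^{-p}\,ds$. All assertions now follow from Theorem \ref{main} and Proposition \ref{sharp}.

\section{Proof of Theorem \ref{borel}}

Let $r>0$ be continuous. We write $Pg(x):=\sigma_{x,r(x)}(g)$ and, for a measure $\mu$, define $\mu P$ by $\int g\,d(\mu P)=\int Pg\,d\mu$. The operator $P$ preserves continuity. Lebesgue measure on $\R^2$ is denoted by $\lambda$, and $C$ stands for constants which may change from line to line.

Fix a real radial Schwartz function $\vp$ whose Fourier transform equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. Let $w(x):=(1+|x|)^{-3}$ and, for $j\ge0$,
\[
\vp_j:=4^j\vp(2^j\,\cdot),\qquad w_j:=4^jw(2^j\,\cdot).
\]
For $g\in C_c(\R^2)$, let $g_0:=\vp_0*g$ and $g_j:=(\vp_j-\vp_{j-1})*g$, $j\ge1$. Given a compact interval $J\subset(0,\infty)$, put $M_jg(x):=\sup_{\rho\in J}|\sigma_{x,\rho}(g_j)|$. We shall use the known estimate
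\begin{equation}\label{LS}
\|M_jg\|_4\le C(\alpha,J)\,2^{-\alpha j}\|g\|_4\qquad\text{for every }\alpha<1/4 .
\end{equation}
It follows from \cite[Theorem 1.2]{GWZ} by the argument of \cite{MSS}. Indeed, by that theorem, $g\mapsto e^{\pm i\rho\sqrt{-\Delta}}g$ maps $W^{\ve,4}(\R^2)$ into $L^4(\R^2\times J)$ for every $\ve>0$. Circular means are sums of these propagators times symbols of order $-1/2$. So $\sigma_{x,\rho}(g_j)$ and $2^{-j}\partial_\rho\sigma_{x,\rho}(g_j)$ have norm at most $C2^{(\ve-1/2)j}\|g\|_4$ in $L^4(\R^2\times J)$, and Sobolev's inequality in $\rho$ costs a factor $2^{j/4}$.

Summation over $j$, scaling and monotone convergence turn (\ref{LS}) into a special case of Bourgain's circular maximal theorem \cite{B}: for all open sets $O$ and all $T>0$,
\begin{equation}\label{max}
\lambda\Bigl(\Bigl\{z\colon\sup_{T\le\rho\le3T}\sigma_{z,\rho}(O)\ge1/2\Bigr\}\Bigr)\le C\lambda(O),
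\end{equation}
where $C$ is an absolute constant.

\begin{lemma}\label{feller}
Let $g$ be a locally bounded Borel function.
\begin{itemize}
\item[\rm(a)] The function $P^3g$ is continuous.
\item[\rm(b)] If $g=0$ a.e., then $Pg=0$ a.e.\ and $P^3g=0$ everywhere.
\item[\rm(c)] If $g\ge0$ and $Pg=0$ a.e., then $\{Pg>0\}$ has Hausdorff dimension at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a family of probability measures supported by one compact set. The same is then true of $\mathcal MP:=\{\mu P\colon\mu\in\mathcal M\}$. We say that $\mathcal M$ has \emph{order} $\beta$ if $\|w_j*\mu\|_{4/3}\le C2^{\beta j}$ for all $j\ge0$ and $\mu\in\mathcal M$. If $0<d\le2$ and
\begin{equation}\label{frost}
\mu(B(y,\delta))\le C\delta^d\qquad(\mu\in\mathcal M,\ y\in\R^2,\ \delta>0),
\end{equation}
then $\|w_j*\mu\|_\infty\le C2^{(2-d)j}$ and $\|w_j*\mu\|_1\le C$, so that $\mathcal M$ has order $(2-d)/4$.

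Suppose that $\mathcal M$ has order $\beta$, and let $J$ contain the values of $r$ on the supporting set. Let $q\in C_c(\R^2)$. Since $q_k=\vp_{k+1}*q_k$, we have $M_kq\le Cw_k*M_kq$. Hence, for $\mu\in\mathcal M$,
\[
\Bigl|\int q\cdot\bigl(\vp_j*(\mu P)\bigr)\,d\lambda\Bigr|=\Bigl|\int P(\vp_j*q)\,d\mu\Bigr|\le\sum_{k\le j}\int M_kq\,d\mu\le C\sum_{k\le j}\|M_kq\|_4\,\|w_k*\mu\|_{4/3}.
\]
By (\ref{LS}) and duality,
\begin{equation}\label{step}
\|\vp_j*(\mu P)\|_{4/3}\le C\sum_{k=0}^j2^{(\beta-\alpha)k}\qquad(\alpha<1/4).
\end{equation}
This has two consequences.

(A) \emph{If $\beta<1/4$, the measures in $\mathcal MP$ have densities which are bounded in $L^{4/3}$.} To see this, take $\alpha>\beta$ and let $j\to\infty$.

(B) \emph{If $\beta=1/4$, then $\mathcal MP$ has order $1/20$.} Indeed, choose a Schwartz function $\psi\ge1_{B(0,1)}$ whose Fourier transform is supported by $B(0,1)$. Then $w\le Cw*\psi=Cw*\psi*\vp$. By scaling and Young's inequality, $\|w_j*(\mu P)\|_{4/3}\le C\|\vp_j*(\mu P)\|_{4/3}$. It remains to take $\alpha=1/5$ in (\ref{step}).

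Now let $x$ range over a compact set $L$. The measures $\sigma_{x,r(x)}$ satisfy (\ref{frost}) with $d=1$. By (B) and (A), there is a compact set $L'$ such that
\[
\sup_L|P^3g|\le C\|g\|_{L^4(L')}
\]
for all locally bounded Borel functions $g$. Approximating $g$ in $L^4(L')$ by continuous functions, we obtain (a). The same inequality gives the second assertion in (b). The first one follows if we apply (A) to normalized Lebesgue measure on a disk and integrate $|g|$.

Suppose that (c) fails. By Frostman's lemma \cite[Theorem 8.8]{M}, some compact subset of the Borel set $\{Pg>0\}$ carries a probability measure $\mu$ satisfying (\ref{frost}) with $d>1$. We apply (A) to the translates of $\mu$ by vectors $y\in B(0,1)$. The same approximation as before shows that $y\mapsto\int Pg(x+y)\,d\mu(x)$ is continuous on $B(0,1)$. This function is positive at $0$, but it vanishes almost everywhere by Fubini's theorem. That is impossible.
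\end{proof}

\begin{lemma}\label{null}
Let $r$ be locally H\"older continuous and without holes. If $E$ is a Borel set such that $P1_E=0$ a.e., then $\lambda(E)=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(E)>0$. The compact convex set $\bigcap_xB(x,r(x))$ has no interior points, since its interior would be a hole. So it is a null set, and $E$ has a density point outside it. After a translation, this point is $0$. Then $r(x_1)<|x_1|$ for some $x_1$. On the open neighborhood $D:=\{x\colon r(x)>|x|\}$ of $0$, we define
\[
\Psi(x):=-\frac x{r(x)^2-|x|^2}.
\]
For $x\in D$, the inversion $\iota(y):=y/|y|^2$ maps $S(x,r(x))$ onto the circle with center $\Psi(x)$ and radius
\[
\rho(x):=|\Psi(x)|+\frac1{r(x)+|x|}.
\]
The last term is bounded by a constant $T_0$. Let $W:=\{x\in D\colon P1_E(x)>0\}$.

We first show that $\Psi(W)$ is a null set. On a compact subset $L$ of $D\setminus\{0\}$, the modulus of $\Psi$ is H\"older continuous with some exponent $\eta\in(0,1]$, and its direction $-x/|x|$ is Lipschitz continuous. So a subset of $L$ of diameter $\delta$ is mapped into a polar rectangle of area at most $C\delta^{1+\eta}$. By Lemma \ref{feller}(c), $W$ has zero Hausdorff measure in dimension $1+\eta$. Hence $\lambda(\Psi(W\cap L))=0$, and the claim follows.

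If a unit vector $\zeta$ is close to $x_1/|x_1|$, the ray $\{t\zeta\colon t\ge0\}$ leaves $D$, and $|\Psi|\to\infty$ as the first exit point is approached. So $\Psi(D)$ contains the opposite ray. Thus $\Psi(D)$ contains an infinite open sector $\Sigma$ with vertex $0$. For $T\ge T_0$, let
\[
\Sigma_T:=\{z\in\Sigma\setminus\Psi(W)\colon T\le|z|\le2T\},\qquad
G_T:=\{z\colon T\le|z|\le5T,\ \iota(z)\notin E\}.
\]
Then $\lambda(\Sigma_T)$ is a fixed positive multiple of $T^2$. On the other hand, since $0$ is a density point of $E$,
\[
\lambda(G_T)\le(5T)^4\,\lambda(B(0,1/T)\setminus E)=o(T^2)\qquad(T\to\infty).
\]
Let $z\in\Sigma_T$, say $z=\Psi(x)$ with $P1_E(x)=0$. Then $T\le\rho(x)\le3T$, and $\iota$ maps almost every point of $S(z,\rho(x))$ into the complement of $E$. The half of this circle which faces away from $0$ lies in $\{T\le|\cdot|\le5T\}$. So $\sigma_{z,\rho(x)}(G_T)\ge1/2$. Applying (\ref{max}) to open neighborhoods of $G_T$, we get $\lambda(\Sigma_T)\le C\lambda(G_T)$, which is false for large $T$.
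\end{proof}

We can now prove the two parts of the theorem.

1. For $n\ge1$, the function $f_n:=\min\{f,n\}$ is locally bounded and supermedian, and it satisfies (\ref{growth}). The function $P^3f_n\le f_n$ is supermedian as well, and it is continuous by Lemma \ref{feller}(a). For large $t$, its infimum on $B(0,t)$ is at least $\inf f_n(B(0,27t))$. Since $h_c(27t)/h_c(t)\to1$, it satisfies (\ref{growth}). By Theorem \ref{main}, $P^3f_n$ is a constant $m_n$. Thus $g:=f_n-m_n\ge0$ and $P^3g=0$.

If $r$ is locally H\"older continuous, we apply Lemma \ref{null} successively to the sets $\{P^2g>0\}$, $\{Pg>0\}$ and $\{g>0\}$. We find that $f_n=m_n=\inf f_n(\R^2)$ a.e., and it remains to let $n\to\infty$.

If $f$ is median, then $f=P^3f=\sup_nP^3f_n$ is constant.

2. There is a null set in $\R^2$ which contains a full line in every direction (Besicovitch; see \cite[Chapter 7]{Fa}). Let $Z$ be the union of its vertical translates by rational numbers. The map $y\mapsto(y_1,|y|^2)$ is a local diffeomorphism off the first axis, so the preimage of $Z$ is a null set. This map sends $S((a,0),\rho)$ into the line with slope $2a$ and intercept $\rho^2-a^2$. Hence, for every $a$, the preimage of $Z$ contains $S((a,0),\rho)$ for a dense set of radii $\rho$. Taking countably many congruent copies, we get a null set $N$ with the following property: if one coordinate of $x$ is rational, then $\{\rho\colon S(x,\rho)\subset N\}$ is dense in $(0,\infty)$.

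We fix a compact set $E\subset B(0,1)\setminus N$ with $\lambda(E)>0$ and call a pair $(x,\rho)$ \emph{good} if $S(x,\rho)\cap E=\emptyset$. This is an open condition. Let $\ve_n:=5\cdot2^{-n}$. We shall construct functions $r_n\colon\R^2\to[2,7]$, equal to $2$ outside a bounded set, such that
\begin{itemize}
\item $r_n$ is constant on the half-open squares of some dyadic grid, and its values on two squares whose closures meet differ by at most $\ve_n$;
\item $(x,r_n(x))$ is good for every $x$.
\end{itemize}
To begin with, let $r_0:=7$ on $[-4,4)^2$ and $r_0:=2$ elsewhere.

Given $r_n$, let $L$ be its set of discontinuity points. This is a finite union of compact segments, and each of its points has a rational coordinate. By compactness of $L\times[2,7]$, every sufficiently small $\delta>0$ has the following property:
\begin{equation}\label{choice}
\parbox{0.8\textwidth}{for all $z\in L$ and $\rho\in[2,7]$, there is $\rho'\in[2,7]$ such that $|\rho'-\rho|\le\ve_{n+1}/4$ and $(x,\rho')$ is good for every $x\in B(z,2\delta)$.}
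\end{equation}
We take $\delta$ smaller than the side length of the grid, and so small that the $2\delta$-neighborhood of $L$ has area at most $2^{-n}$. Let $p_n(x)$ be the average of $r_n$ over $B(x,\delta)$. Then $p_n$ is uniformly continuous, $|p_n-r_n|\le\ve_n$, and $p_n(x)=r_n(x)$ if $\operatorname{dist}(x,L)>\delta$. We choose a finer dyadic grid such that each of its closed squares has diameter less than $\delta$ and $p_n$ oscillates on it by at most $\ve_{n+1}/4$.

If a new square $Q$ contains a point $x$ with $\operatorname{dist}(x,L)\le\delta$, then $Q\subset B(z,2\delta)$ for some $z\in L$. On $Q$, we then let $r_{n+1}$ be the number $\rho'$ which (\ref{choice}) provides for $\rho=p_n(x)$. On the other squares, let $r_{n+1}:=r_n=p_n$. In both cases, the value of $r_{n+1}$ on $Q$ is within $\ve_{n+1}/2$ of all values of $p_n$ on $\overline Q$. So $r_{n+1}$ has the required properties. Moreover,
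\[
|r_{n+1}-r_n|\le2\ve_n,\qquad\lambda(\{r_{n+1}\ne r_n\})\le2^{-n}.
\]

The sequences $(r_n)$ and $(p_n)$ thus converge uniformly to a continuous function $r\colon\R^2\to[2,7]$. By the Borel--Cantelli lemma, almost every $x$ satisfies $r(x)=r_n(x)$ for all large $n$. So $P1_E=0$ a.e., where $P$ is now formed with this $r$. By Lemma \ref{feller}(b), $P^21_E=P^31_E=0$ a.e., and $P^41_E=0$ everywhere. Finally, let
\[
f:=1_E+P1_E+P^21_E+P^31_E .
\]
This function is bounded, and it is upper semicontinuous because $1_E$ is a decreasing limit of continuous functions. It equals $1_E$ almost everywhere, and $Pf=f-1_E\le f$ on $\R^2$. The proof is complete.

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain. Averages in the plane over convex curves and maximal operators. \emph{J. Analyse Math.}, 47:69--85, 1986.

\bibitem{D} R.~O. Davies. Another thin set of circles. \emph{J. London Math. Soc. (2)}, 5:191--192, 1972.

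\bibitem{DKW} D.~Denisov, D.~Korshunov, and V.~Wachtel. At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592.

\bibitem{Fa} K.~J. Falconer. \emph{The geometry of fractal sets}. Cambridge University Press, 1985.

\bibitem{F} P.~C. Fenton. On sufficient conditions for harmonicity. \emph{Trans. Amer. Math. Soc.}, 253:139--147, 1979.

\bibitem{GWZ} L.~Guth, H.~Wang, and R.~Zhang. A sharp square function estimate for the cone in $\R^3$. \emph{Ann. of Math. (2)}, 192:551--581, 2020.

\bibitem{HKL} S.~Ham, H.~Ko, and S.~Lee. Circular average relative to fractal measures. arXiv:2110.11185.

\bibitem{H1} W.~Hansen. A Liouville property for spherical averages in the plane. \emph{Math. Ann.}, 319:539--551, 2001.

\bibitem{H2} W.~Hansen. A strong version of Liouville's theorem. \emph{Amer. Math. Monthly}, 115:583--595, 2008.

\bibitem{H3} W.~Hansen. Littlewood's one-circle problem, revisited. \emph{Expo. Math.}, 26:365--374, 2008.

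\bibitem{HN} W.~Hansen and N.~Nikolov. One-radius results for supermedian functions on $\R^d$, $d\le2$. arXiv:0908.1251.

\bibitem{L} J.~Lamperti. Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.}, 1:314--330, 1960.

\bibitem{M} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{MSS} G.~Mockenhaupt, A.~Seeger, and C.~D. Sogge. Wave front sets, local smoothing and Bourgain's circular maximal theorem. \emph{Ann. of Math. (2)}, 136:207--218, 1992.

\bibitem{T} M.~Talagrand. Sur la mesure de la projection d'un compact et certaines familles de cercles. \emph{Bull. Sci. Math. (2)}, 104:225--231, 1980.

\bibitem{W} T.~Wolff. Local smoothing type estimates on $L^p$ for large $p$. \emph{Geom. Funct. Anal.}, 10:1237--1288, 2000.

\end{thebibliography}
\end{document}
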